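\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\rH}{{\mathbf H}}
\newcommand{\tH}{{\widetilde{\mathbf H}}}
\newcommand{\aW}{{\widehat W}}
\newcommand{\bT}{{\overline T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
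\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bN}{{\overline{\mathcal N}}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\fin}{{\mathrm{fin}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\isomto}{\stackrel{\sim}{\to}}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}
\title[Rational and trigonometric categories $\cO$]
{Gluing and embedding of the categories $\cO$ for rational and
trigonometric Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki embedded the category $\cO$ of the rational Cherednik algebra of
type $GL_n$ fully faithfully into that of the trigonometric Cherednik
algebra. We prove that, for every root datum and every parameter, the
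trigonometric category $\cO$ is glued from rational ones, and that a
spectral sequence computes its Ext groups from rational Ext groups.
For $GL_n$ this determines the image of Suzuki's functor and compares
extensions in all degrees. In type $BC_n$ we embed the trigonometric
algebra into the rational one, and show that restriction along this
embedding preserves all Ext groups. For an irreducible root system and its
coroot lattice, the restriction functor from the trigonometric to the
rational category has an exact section for all parameters if and only if
the type is classical.
\end{abstract}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

The double affine Hecke algebra has a trigonometric degeneration $\tH$ and
a rational degeneration $\rH$, and each of them has a category $\cO$.
In type $GL_n$, Suzuki realized $\tH$ as a localization of $\rH$ and proved
that the induction functor $\cO(\rH)\to\cO(\tH)$ is exact and fully
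faithful \cite[Theorem 5.4]{Su}. This paper deals with three questions
raised by his theorem: which modules are induced, what happens to higher
extensions, and what remains true for other root systems.

In type $A$, the two categories have been related to Schur algebras
\cite{VV,Ro}. The localization has a cyclotomic version \cite{BEF}, and the
cyclotomic rational categories have been described by weighted KLR algebras
through the same commutative subalgebra \cite{We}. Certain higher extensions
between evaluation modules of the degenerate affine Hecke algebra were
recently computed in \cite{CZ}. Outside type $A$, the general tool for
comparing Cherednik algebras is completion at a point \cite{BE,Et}. It gives
a functor $\Res:\cO(\tH)\to\cO(\rH)$, which in general loses information.

Our main result (Theorem~\ref{th;gluing}) replaces the embedding by an
equivalence, which holds for every root datum and every parameter.
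It identifies $\cO(\tH)$ with a category glued from rational categories
$\cO$, and gives a spectral sequence from their Ext groups to those of
$\tH$. For an irreducible root system and its coroot lattice it reads
\[
\cO(\tH)\simeq\varprojlim_J\ \cO(\rH_J),
\]
where $J$ runs over the proper subdiagrams of the affine Dynkin diagram and
$\rH_J$ is the rational Cherednik algebra of the corresponding finite Weyl
group.

For $GL_n$ we recover Suzuki's theorem and sharpen it
(Theorem~\ref{th;GL}). A module is induced if and only if $n$ monodromy
operators act trivially on it. In each degree the rational Ext group is a
direct summand of the trigonometric one, and the spectral sequence computes
the complement.

For the groups $Sp_{2n}$ and $O_N$, and more generally in type $BC_n$ with
three arbitrary parameters, the strongest possible analogue of Suzuki's
theorem holds (Theorem~\ref{th;BC}). There is an exact functor
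$\cO(\rH)\to\cO(\tH)$ which is bijective on Ext groups of {\it all}
degrees. It comes from an algebra embedding in the direction opposite to
Suzuki's, from $\tH$ into $\rH$.

Both of these embeddings of categories are sections of $\Res$. We show that
$\Res$ has an exact section in every classical type, and that in the
exceptional types it is not even essentially surjective, unless all Hecke
parameters are roots of unity of order at most $5$
(Theorem~\ref{th;section}). We do not decide what happens in the exceptional
types at these finitely many Hecke parameters.

The gluing theorem is modelled on the description of character sheaves by
Li and Nadler \cite{LN,Li}; compare also the resolutions for affine Hecke
algebras in \cite{OS}. Its proof uses Etingof's sheaves of Cherednik
algebras \cite{Et} and adapts Deligne's canonical extension \cite{De} to
modules which are not locally free. Regular singularities and monodromy for
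such sheaves were studied in \cite{Wi,Th,BET}. Because the argument is
analytic we work over $\C$, whereas \cite{Su} allows any algebraically
closed field of characteristic zero.

\section{The affine Weyl group}\label{s;weyl}

Fix a root datum with cocharacter lattice $Y\ne0$, roots
$R\subset\Hom(Y,\Z)$, positive roots $R_+$ and Weyl group $W$. We allow $R$
to be non-reduced. Put
\[
V=\R\otimes Y,\qquad \h=V\oplus\ii V,\qquad T=\h/Y,\qquad \aW=Y\rtimes W,
\]
and let $e^\alpha$ be the function $\exp(2\pi\ii\alpha)$ on $T$.
A {\it wall} is a hyperplane $A=\{\alpha=m\}$ with $\alpha\in R$ and
$m\in\Z$. The reflection in $A$ is denoted by $s_A\in\aW$.
Fix a $W$-invariant function $k:R\to\C$. Let $k_A$ be the sum of the
$k_\alpha$ over those $\alpha\in R_+$ which are constant and integral on $A$.

We call a $\aW$-invariant, locally finite triangulation of $V$ by affine
simplices {\it admissible} if an element of $\aW$ which preserves a simplex
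fixes it pointwise. The barycentric subdivision of the Voronoi decomposition
of $Y$, for a $W$-invariant inner product, is always admissible.
There are two simpler examples.

\smallskip\noindent
(a) If $R$ is irreducible and $Y$ is the coroot lattice, take the alcoves
and their faces. The orbits of simplices correspond to the proper subsets
$J$ of the set of simple affine reflections, with stabilizers $W_J$.

\smallskip\noindent
(b) For $GL_n$, cut $V=\R^n$ by the hyperplanes $t_i\in\Z$ and
$t_i-t_j\in\Z$. The orbits of $p$-simplices correspond to the sequences
$\mathbf n=(n_0,\dots,n_p)$ with sum $n$, where $n_0\geq0$ and
$n_1,\dots,n_p\geq1$. Here $n_0$ coordinates are integers, and the other
$n_j$ are the multiplicities of the nonzero fractional parts in increasing
order. The stabilizer is $\fS_{n_0}\times\dots\times\fS_{n_p}$.

\smallskip
Fix an admissible triangulation. For an open simplex $C$, let $\aW_C$ be its
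stabilizer and put $U_C=\mathrm{St}(C)+\ii V$, where $\mathrm{St}(C)$ is the
open star. The set $U_C$ is star-shaped about every point of $C$, and the
stabilizer of any point of $U_C$ lies in $\aW_C$. These sets cover $\h$,
and a nonempty intersection of two of them is again one of them.

\section{Cherednik algebras}

Let a finite group $G$ act linearly on $\h$. Suppose that an invariant
function $s\mapsto k_s$ is given on its reflections of order two, and let
$\alpha_s$ be an equation of $\h^s$. The {\it rational Cherednik algebra}
$\rH(G,\h)$ is generated by $\C[\h]$, $G$ and the Dunkl operators
\[
y_\xi=\partial_\xi+\sum_s k_s\frac{\alpha_s(\xi)}{\alpha_s}(1-s)
\qquad(\xi\in\h).
\]
It contains the Euler vector field $E=\sum_ix_iy_i-\sum_sk_s(1-s)$.
Its category $\cO$ consists of the finitely generated modules on which the
$y_\xi$ are locally nilpotent. Equivalently, these are the modules which are
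finite over $\C[\h]$ and locally finite for $E$ \cite{GGOR}. The algebra and
the category do not change when the origin is moved to another fixed point
of $G$.

For a simplex $C$ we put $\rH_C=\rH(\aW_C,\h)$, with origin in $C$,
parameter $k_A$ on $s_A$, and parameter $0$ on any other reflection.
We write $\rH=\rH(W,\h)$ for the algebra attached in this way to $0\in V$.

The {\it trigonometric Cherednik algebra} $\tH$ is generated by $\C[T]$, $W$
and the commuting operators \cite{Ch,Op}
\[
u_\xi=\frac{\partial_\xi}{2\pi\ii}
+\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)
\Bigl(\frac{1-s_\alpha}{1-e^{-\alpha}}-\frac12\Bigr)\qquad(\xi\in\h).
\]
Its category $\cO$ consists of the finitely generated modules which are
locally finite for the $u_\xi$. Such a module is generated over $\C[T]$ by a
finite-dimensional subspace stable under $W$ and the $u_\xi$.

For the filtrations by order of operators we have
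$\gr\rH(G,\h)=\C[T^*\h]\rtimes G$ and $\gr\tH=\C[T^*T]\rtimes W$
(the PBW theorem \cite{EG,Et}). All Ext groups are taken in categories of
all modules.

Let $Z$ be a complex manifold with an action of a finite group $G$ and an
invariant parameter on the reflection hypersurfaces. Etingof
\cite[Section 2]{Et} defined a sheaf of algebras $\sH$ on $Z/G$. It is
generated by the holomorphic functions $\sO$, the group $G$, and the Dunkl
operators in local coordinates, and it does not depend on the coordinates.
Let $\cC(Z,G)$ be the category of $\sH$-modules which are coherent over
$\sO_Z$. For $Z=T$ we put the parameter $k_A$ on the image of a wall $A$,
and $0$ on other hypersurfaces.

Let $(Z,G,\Lambda)$ be $(\h,G,\rH(G,\h))$ or $(T,W,\tH)$. A module $M$ in
$\cO(\Lambda)$ gives an object $M^\an=\sO\otimes_{\C[Z]}M$ of $\cC(Z,G)$.
For a $G$-stable Stein open set $U$, the algebra
$\sH(U)=\sO(U)\otimes_{\C[Z]}\Lambda$ is flat as a right $\Lambda$-module,
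because $\sO(U)$ is flat over $\C[Z]$. Hence
\begin{equation}\label{eq;basechange}
\Ext^i_\Lambda(M,Q)=\Ext^i_{\sH(U)}(M^\an(U),Q)
\end{equation}
for any $\sH(U)$-module $Q$. If $U$ is the disjoint union of the translates
of an open set $U'$, then $\sH(U)$ is a matrix algebra over the algebra of
$U'$ and its stabilizer, as in \cite[Theorem 3.2]{BE}. So the right hand
side may be computed on $U'$.

\begin{lemma}\label{lem;koszul}
Let $\theta_1,\dots,\theta_l$ be commuting elements of an algebra $\Lambda$
whose adjoint actions are diagonalizable. Assume that $\Lambda$ is flat as a
right module over the polynomial ring $S=\C[\theta_1,\dots,\theta_l]$.
Let $Q$ be a $\Lambda$-module on which the Koszul complex of
$(\theta_j-a_j)_j$ is acyclic for all $a\in\C^l$. Then
$\Ext^*_\Lambda(M,Q)=0$ for every locally $S$-finite $\Lambda$-module $M$.
\end{lemma}
\pf
For a finite-dimensional $S$-module $F$, the module $\Lambda\otimes_SF$ is
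locally $S$-finite, and
$\Ext^*_\Lambda(\Lambda\otimes_SF,Q)=\Ext^*_S(F,Q)=0$. Any locally
$S$-finite module is a quotient of a direct sum of such modules, with
locally $S$-finite kernel. Now use induction on the degree.
\qed

\section{The rational category $\cO$}

Let $\C\{x\}$ be the ring of convergent power series in finitely many
variables. An {\it Euler operator} on a module over $\C\{x\}$ or $\C[x]$ is
a linear operator $E$ which satisfies the Leibniz rule for the vector field
$\sum x_i\partial_i$. We write $L_a$ for its generalized eigenspaces on a
module $L$, and $L^\fin=\bigoplus_aL_a$. The formal version of the next
lemma underlies \cite[Theorem 2.3]{BE}.

\begin{lemma}\label{lem;euler}
${\rm(i)}$ Let $L$ be a finite $\C\{x\}$-module with an Euler operator.
Then each $L_a$ is finite-dimensional, $L^\fin$ is finite over $\C[x]$, and
$\C\{x\}\otimes_{\C[x]}L^\fin\isomto L$. Moreover $E-a$ is bijective on
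$L/L^\fin$ for all $a\in\C$.

\smallskip\noindent
${\rm(ii)}$ If $M$ is a finite $\C[x]$-module with a locally finite Euler
operator, then $(\C\{x\}\otimes_{\C[x]}M)^\fin=M$.
\end{lemma}
\pf
Let $\fm$ be the maximal ideal of the origin. Choosing generators, write $L$
as a quotient of $\C\{x\}^r$ with the operator
$\sum x_i\partial_i+\Gamma$, where $\Gamma$ is a matrix over $\C\{x\}$.
Consider the norms
$\|\sum f_\nu x^\nu\|=\sum|f_\nu|\varepsilon^{|\nu|}$.
Multiplication by $\Gamma-a$ is bounded uniformly for small $\varepsilon$,
while the inverse of $\sum x_i\partial_i$ has norm at most $1/N$ on $\fm^N$.
Hence $E-a$ is surjective on $\fm^NL$ once $N$ is large, depending on $a$.
It is then bijective on the finite-dimensional spaces $\fm^NL/\fm^{N'}L$,
and so injective on $\fm^NL$ by Krull's theorem. Therefore
\begin{equation}\label{eq;jet}
L_a\isomto(L/\fm^NL)_a\qquad(N\gg0),
\end{equation}
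and $L_a$ has an $E$-stable complement on which $E-a$ is bijective.
This gives the first and the last assertion of (i). It also gives (ii),
since \eqref{eq;jet} holds for $M$ as well.

By \eqref{eq;jet}, some finite-dimensional $E$-stable $F\subset L^\fin$ maps
onto $L/\fm L$. Then $\C[x]F$ maps onto every $L/\fm^NL$, so it equals
$L^\fin$ by \eqref{eq;jet}. The map $\C\{x\}\otimes L^\fin\to L$ is onto by
Nakayama's lemma. Its kernel $K$ has $K^\fin=0$ by (ii). Applying the
surjectivity just proved to $K$, we get $K=0$.
\qed

\begin{proposition}\label{pr;local}
Let $U\subset\h$ be a $G$-stable open set, star-shaped about $0$, and put
$\Lambda=\rH(G,\h)$.

\smallskip\noindent
${\rm(i)}$ The functor $M\mapsto M^\an|_U$ is an equivalence
$\cO(\Lambda)\isomto\cC(U,G)$, with inverse $\cM\mapsto\cM(U)^\fin$.

\smallskip\noindent
${\rm(ii)}$ If $U$ is convex, then
$\Ext^i_\Lambda(M,N)\isomto\Ext^i_\Lambda(M,N^\an(U))$ for all $i$ and all
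$M,N$ in $\cO(\Lambda)$.
\end{proposition}
\pf
Let $\cM$ be in $\cC(U,G)$. The invariant vector field $E$ acts on the sheaf
$\cM$, and away from $0$ it defines a connection along its orbits.
By \cite[Th\'eor\`eme I.2.23]{De}, a coherent sheaf with such a relative
connection is locally pulled back from a transversal, and its relative
de Rham complex resolves its horizontal sections. Thus, for a polynomial
$P\neq0$, the operator $P(E)$ is surjective on $\cM|_{U\setminus0}$ and its
kernel is locally constant along the rays. The rays meet $U\setminus0$ in
intervals. So the complex $\cK=[P(E):\cM\to\cM]$ has the same
hypercohomology on $U$ as on any small ball about $0$
\cite[Proposition 2.7.8]{KS}, that is,
\begin{equation}\label{eq;conic}
R\Gamma(U,\cK)\isomto\cK_0 .
\end{equation}

In degree zero this gives $\cM(U)^\fin=(\cM_0)^\fin$. This space $M$ is a
$\Lambda$-submodule, since $\mathrm{ad}\,E$ is diagonalizable on $\Lambda$.
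By Lemma~\ref{lem;euler}, $M$ is in $\cO(\Lambda)$ and $M^\an\to\cM$ is
bijective at $0$. The supports of its kernel and cokernel are closed and
invariant under the flow of $E$. They miss $0$, so they are empty.
Together with Lemma~\ref{lem;euler}-(ii), this proves (i).

If $U$ is convex, it is Stein. Then \eqref{eq;conic} and
Lemma~\ref{lem;euler} show that $E-a$ is bijective on $N^\an(U)/N$ for all
$a$. The algebra $\Lambda$ is torsion-free over $\C[E]$ by the PBW theorem,
so Lemma~\ref{lem;koszul} gives (ii).
\qed

\section{The trigonometric category $\cO$}

In this section we prove the global counterpart of
Proposition~\ref{pr;local}.

\begin{theorem}\label{th;RH}
The functor $M\mapsto M^\an$ is an equivalence $\cO(\tH)\isomto\cC(T,W)$.
Moreover $\Ext^i_\tH(M,N)\isomto\Ext^i_\tH(M,N^\an(T))$ for all $i$ and all
$M,N$ in $\cO(\tH)$.
\end{theorem}

Subdivide the closed dominant chamber into a smooth rational fan and take
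its $W$-translates. We obtain a smooth complete toric variety $\bT$ with an
action of $W$. Let $\jmath:T\to\bT$ be the inclusion and $D=\bT\setminus T$.

Let $p\in\bT$ lie in the orbit of the cone $\sigma$ with primitive
generators $v_1,\dots,v_l$. Let $\h'$ be the orthogonal complement of
$\sigma$. For a suitable $t_0\in\h$, the expression
\[
t=t_0+b+\textstyle\sum_j\tau_jv_j,\qquad b\in\h',\quad
z_j=\exp(2\pi\ii\tau_j),
\]
defines coordinates $(b,z)$ on $\bT$ centred at $p$. Put
$\vartheta_j=z_j\partial_{z_j}$. This is the invariant vector field attached
to the component $z_j=0$ of $D$, so it does not depend on the chart.

Each root has constant sign on $\sigma$. Hence $(1-e^{-\alpha})^{-1}$ is
holomorphic at $p$, unless $\alpha|_\sigma=0$ and $\alpha(t_0)\in\Z$.
Let $G$ be generated by the reflections in the latter roots. It is normal in
the stabilizer $W_p$, acts linearly on $b$, and fixes $z$. Put
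$\rH'=\rH(G,\h')$, with the parameters of the corresponding walls. Near $p$
we have
\begin{equation}\label{eq;ulocal}
2\pi\ii\,u_\xi=y_\xi+\sum\nolimits_{w\in W}f_w\,w,
\qquad f_w\ \text{holomorphic at }p,
\end{equation}
where $y_\xi\in\rH'$ for $\xi\in\h'$, and $y_{v_j}=2\pi\ii\,\vartheta_j$.

\begin{lemma}\label{lem;extension}
Any $\cN$ in $\cC(T,W)$ extends to a $W$-equivariant coherent subsheaf
$\bN\subset\jmath_*\cN$ with the following properties.

\smallskip\noindent
${\rm(i)}$ The sections of $\bN(mD)$ over a $W$-stable open set are
preserved by the $u_\xi$, for each $m\in\Z$.

\smallskip\noindent
${\rm(ii)}$ Put $\cQ=\jmath_*\cN/\bN(*D)$. For $p\in D$ and $a\in\C^l$, the
Koszul complex of $(\vartheta_j-a_j)_j$ on $\cQ_p$ is acyclic.
\end{lemma}
\pf
Pull $\cN$ back to the convex set where $b$ is small and all
$\operatorname{Im}\tau_j$ are large. By Proposition~\ref{pr;local}, it comes
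from the category $\cO$ of $\rH'\otimes\cD(\C^l)$, where $\cD$ denotes
differential operators. As the $\partial_{\tau_j}$ are locally nilpotent,
the module is $N'\otimes\C[\tau]$ with $N'$ in $\cO(\rH')$.

The space $N'$ consists of the sections which are nilpotent for the Dunkl
operators and killed by the $\partial_{\tau_j}$. So the translations by the
$v_j$ act on it by commuting automorphisms. Since $\End_{\rH'}(N')$ is
finite-dimensional, we can write them as $\exp(-2\pi\ii\Theta_j)$, where the
$\Theta_j$ commute and their eigenvalues have real parts in $[0,1)$.
The sections $\exp(2\pi\ii\sum\tau_j\Theta_j)n$, for $n\in N'$, descend to
$T$. They give an isomorphism
\begin{equation}\label{eq;model}
\cN\cong\sO\otimes_{\C[\h']}N',\qquad
\vartheta_j=z_j\partial_{z_j}\otimes1+1\otimes\Theta_j,
\end{equation}
on the chart minus $D$. Define $\bN$ on the whole chart by the same formula.

Let $p'$ be a point of the chart at which $z_j=0$ exactly for $j\in J$.
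By \eqref{eq;model}, a germ of $\jmath_*\cN$ at $p'$ is a holomorphic
function of $(z_j)_{j\in J}$ on a product of punctured discs. Its values lie
in the Fr\'echet space $\sO(B')\otimes_{\C[\h']}N'$, where $B'$ is a
polydisc in the other variables. So it has a unique Laurent expansion
$\sum z^\nu n_\nu$, and $\vartheta_j$ acts on $n_\nu$ as $\nu_j+\Theta_j$.
It follows that $\bN$ embeds in $\jmath_*\cN$. It also follows that
$\bN_{p'}$ is generated by those joint generalized eigenvectors of the
$\vartheta_j$ $(j\in J)$ whose eigenvalues have nonnegative real parts.
This description does not involve the chart. Hence the local extensions
glue, and the result is $W$-equivariant.

On the chart, $\bN(mD)$ is stable under $\rH'$ and the $\vartheta_j$.
So (i) follows from \eqref{eq;ulocal}.

For (ii), choose $K$ such that $\nu+\Theta_j-a_j$ is invertible for all $j$
and all integers $\nu<-K$. The inverses are then bounded in
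$\C[\Theta_j]$. Split Laurent series according to the set of $j$ for which
$\nu_j<-K$. This decomposes $\cQ_p$ into a finite direct sum, stable under
the $\vartheta_j$. The summand for the empty set is zero. On any other
summand, some $\vartheta_j-a_j$ is bijective.
\qed

\begin{lemma}\label{lem;boundary}
For $M$ in $\cO(\tH)$ and $p\in D$, we have
$\Ext^*_\tH(M,\bigoplus_{p'\in Wp}\cQ_{p'})=0$.
\end{lemma}
\pf
Let $\cA=\sO_p[z_1^{-1},\dots,z_l^{-1}]$. It is flat over $\C[T]$ and over
$\C[b,z^{\pm1}]$. Put
\[
\Lambda=\rH'\otimes\cD((\C^\times)^l),\qquad
\Lambda_\cA=\cA\otimes_{\C[b,z^{\pm1}]}\Lambda,\qquad
M_\cA=\cA\otimes_{\C[T]}M.
\]
Extend scalars in $\tH$ to the product of the rings $\cA$ at the points of
$Wp$. By \eqref{eq;ulocal}, the result is a matrix algebra over a crossed
product of $\Lambda_\cA$ with $W_p/G$. As in \eqref{eq;basechange}, the
group in question is therefore a direct summand of
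$\Ext^*_{\Lambda_\cA}(M_\cA,\cQ_p)$.

Let $F\subset M$ be a finite-dimensional generating subspace stable under
$W$ and the $u_\xi$. Let $L$ be the $\sO_p$-span of $F$ in $M_\cA$.
By \eqref{eq;ulocal} and the Leibniz rule for Dunkl operators, $L$ is stable
under $\rH'$ and the $\vartheta_j$. So it carries the Euler operator
$E'+\sum_j\vartheta_j$, where $E'$ is the Euler field of $\rH'$.
By Lemma~\ref{lem;euler}, the $\Lambda$-module
$M'=L^\fin[z_1^{-1},\dots,z_l^{-1}]$ satisfies
$M_\cA=\Lambda_\cA\otimes_\Lambda M'$. The $\vartheta_j$ preserve the
finite-dimensional spaces $L_a$, so they are locally finite on $M'$. Hence
\[
\Ext^*_{\Lambda_\cA}(M_\cA,\cQ_p)=\Ext^*_\Lambda(M',\cQ_p)=0
\]
by Lemma~\ref{lem;koszul} and Lemma~\ref{lem;extension}-(ii).
\qed

\medskip\noindent
{\it Proof of Theorem~\ref{th;RH}.}
Let $\cN$ be in $\cC(T,W)$, and let $N$ be the union of the spaces
$\Gamma(\bT,\bN(mD))$. By GAGA \cite[Expos\'e XII]{SGA}, $\bN$ is algebraic
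and each $\bN(mD)$ has the same cohomology in both topologies. Since $T$ is
affine, $N$ is a finite $\C[T]$-module with $N^\an=\cN$, and $\bN(*D)$ has
no higher cohomology. The spaces $\Gamma(\bT,\bN(mD))$ are
finite-dimensional, so Lemma~\ref{lem;extension}-(i) shows that $N$ is in
$\cO(\tH)$. This proves essential surjectivity.

The sheaf $\jmath_*\cN$ has no higher cohomology either, because $T$ is
Stein and $\jmath$ is a Stein map. Hence $\cQ$ is acyclic, and its space of
sections is $Q=\cN(T)/N$. Regard $\cQ$ as a sheaf of $\tH$-modules on
$\bT/W$. Let $M$ be in $\cO(\tH)$, and let $P_\bullet$ be a resolution of
$M$ by free modules of finite rank. By Lemma~\ref{lem;boundary}, the complex
$\Hom_\tH(P_\bullet,\cQ)$ is exact. It is bounded below and consists of
acyclic sheaves, so its complex of sections is exact. Thus
\begin{equation}\label{eq;Qvanish}
\Ext^*_\tH(M,Q)=0.
\end{equation}

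Suppose now that $\cN=N_1^\an$ with $N_1$ in $\cO(\tH)$. Then
$\Hom(N_1,Q)=0$, so $N_1\subset N$. Equality holds because both modules give
the same sheaf. Now \eqref{eq;Qvanish} is the second assertion of the
theorem. In degree zero it says that the functor is fully faithful.
\qed

\section{The gluing theorem}

By Proposition~\ref{pr;local} we have $\cO(\rH_C)\simeq\cC(U_C,\aW_C)$.
If $C$ is a face of $C'$, restriction from $U_C$ to $U_{C'}$ therefore gives
an exact functor
\[
\Res_{C,C'}:\cO(\rH_C)\to\cO(\rH_{C'}).
\]
Completing at a point of $C'$ identifies it with the restriction functor of
Bezrukavnikov and Etingof \cite{BE}, the trivial factor $\h^{\aW_{C'}}$
being kept.

A {\it gluing datum} consists of objects $M_C$ of $\cO(\rH_C)$, one for each
simplex, together with isomorphisms
\[
\Res_{C,C'}M_C\isomto M_{C'}\quad(C\subset\overline{C'}),\qquad
g_*M_C\isomto M_{gC}\quad(g\in\aW).
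\]
We require that both families be transitive and that they commute with each
other. For $g\in\aW_C$ the second isomorphism must be the action of
$g\in\rH_C$. In example (a) of Section~\ref{s;weyl}, the closed alcove is a
strict fundamental domain. There a gluing datum amounts to objects $M_J$ of
$\cO(\rH_J)$ with transitive isomorphisms $\Res M_J\cong M_{J'}$ for
$J'\subset J$, where $\rH_J=\rH(W_J,\h)$.

For $M$ in $\cO(\tH)$, let $M_C$ be the object of $\cO(\rH_C)$ corresponding
to the pull-back of $M^\an$ to $U_C$.

\begin{theorem}\label{th;gluing}
Let the root datum and the parameter $k$ be arbitrary.

\smallskip\noindent
${\rm(i)}$ The functor $M\mapsto(M_C)_C$ is an equivalence from $\cO(\tH)$
to the category of gluing data.

\smallskip\noindent
${\rm(ii)}$ For $M,N$ in $\cO(\tH)$ there is a natural spectral sequence
\[
E_1^{p,q}=\bigoplus_{\dim C=p}\Ext^q_{\rH_C}(M_C,N_C)
\ \Longrightarrow\ \Ext^{p+q}_\tH(M,N),
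\]
where $C$ runs over the finitely many $\aW$-orbits of $p$-simplices.
Its first differential is the alternating sum of the restriction maps.
\end{theorem}
\pf
(i) By Theorem~\ref{th;RH}, an object of $\cO(\tH)$ is the same as a
$\aW$-equivariant coherent sheaf on $\h$ with a compatible action of the
local Dunkl operators. The covering $(U_C)$ is closed under nonempty
intersections. So such a sheaf is the same as a family of objects of
$\cC(U_C,\aW_C)$ with identifications as above. Now apply
Proposition~\ref{pr;local}-(i).

(ii) Let $\varpi:T\to V/\aW$ be induced by the real part. With $P_\bullet$
as before, put $\cK=\Hom_\tH(P_\bullet,\varpi_*N^\an)$. Let $B\subset V$ be
a small ball about a point of $C$, and $\overline B$ its image in $V/\aW$.
Then $\varpi^{-1}(\overline B)$ is a disjoint union of copies of the convex
set $B+\ii V$, each with stabilizer isomorphic to $\aW_C$. In particular it
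is Stein, so $\varpi_*N^\an$ is acyclic. Theorem~\ref{th;RH} then shows that
the hypercohomology of $\cK$ is $\Ext^*_\tH(M,N)$.

Applying \eqref{eq;basechange} to $\tH$ and to $\rH_C$, and then
Proposition~\ref{pr;local}-(ii), we get
\[
H^q(\cK(\overline B))=\Ext^q_{\rH_C}(M_C,N_C^\an(B+\ii V))
=\Ext^q_{\rH_C}(M_C,N_C).
\]
These isomorphisms are compatible with shrinking $B$ towards any point of
$B\cap C$. So the $q$-th cohomology sheaf of $\cK$ is constant on the cell
$C$ of $V/\aW$, with stalk $\Ext^q_{\rH_C}(M_C,N_C)$. The filtration of
$V/\aW$ by skeleta gives the spectral sequence. Its first differential is
the cellular coboundary of these sheaves.
\qed

\medskip
We write $\Res:\cO(\tH)\to\cO(\rH)$ for the functor which takes the germ of
$M^\an$ at $1\in T$. By a {\it section} of $\Res$ we mean an exact functor
$S:\cO(\rH)\to\cO(\tH)$ such that $\Res\circ S$ is an equivalence.

\section{The induction functor for $GL_n$}

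Let the root datum be that of $GL_n$. Embed $T=(\C^\times)^n$ in $\C^n$, and
realize $\rH$ in the coordinates $x_1,\dots,x_n$ of $\C^n$. Then
$\tH=\C[x^{\pm1}]\otimes_{\C[x]}\rH$, and the functor
$M\mapsto\widetilde M=\tH\otimes_\rH M$ is exact and maps $\cO(\rH)$ to
$\cO(\tH)$ \cite[Propositions 3.1 and 4.2]{Su}. The parameter of \cite{Su}
is $\kappa=1/k$; the statements also hold for $k=0$, where $u_i=x_i\partial_i$.
The sheaf $\widetilde M^\an$ is the restriction of $M^\an$ to $T$. So
induction is a section of $\Res$, by Proposition~\ref{pr;local} with the
origin at $(1,\dots,1)$.

For $1\le p\le n$ and $a\in\C^\times$, put
\[
x_p(a)=(\underbrace{a,\dots,a}_{p},1,\dots,1),
\]
where we exclude $a=1$ if $p<n$. Let $L$ be in $\cO(\tH)$.
By Proposition~\ref{pr;local}, the germ of $L^\an$ at $x_p(a)$ gives an
object $L_p(a)$ of the category $\cO$ of
$\rH(\fS_p\times\fS_{n-p},\C^n)$. These objects form a local system in $a$.
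Let $\mu_p(L)$ be its monodromy along the circle $|a|=1/2$.

For $M$ in $\cO(\rH)$ and $\mathbf n$ as in example (b) of
Section~\ref{s;weyl}, let $M_{\mathbf n}$ be the Bezrukavnikov--Etingof
restriction of $M$ to
$\rH_{\mathbf n}=\rH(\fS_{n_0}\times\dots\times\fS_{n_p},\C^n)$.

\begin{theorem}\label{th;GL}
${\rm(i)}$ Induction is an equivalence from $\cO(\rH)$ onto the full
subcategory of those $L$ in $\cO(\tH)$ for which $\mu_1(L),\dots,\mu_n(L)$
are the identity. This subcategory is closed under subquotients, but not
under extensions.

\smallskip\noindent
${\rm(ii)}$ For $M,N$ in $\cO(\rH)$ there are natural decompositions
\[
\Ext^i_\tH(\widetilde M,\widetilde N)=\Ext^i_\rH(M,N)\oplus X^i(M,N)
\qquad(i\geq0),
\]
and a spectral sequence, concentrated in the columns $1\le p\le n$,
\[
E_1^{p,q}=\bigoplus_{\mathbf n=(n_0,\dots,n_p)}
\Ext^q_{\rH_{\mathbf n}}(M_{\mathbf n},N_{\mathbf n})
\ \Longrightarrow\ X^{p+q}(M,N).
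\]
\end{theorem}
\pf
(i) Denote the subcategory by $\cO^0$. For $L=\widetilde M$, the local
system $L_p(a)$ extends across $a=0$, since $M^\an$ is defined on all of
$\C^n$. Hence induced modules lie in $\cO^0$. As $\Res$ composed with
induction is an equivalence, it suffices to show that $\Res$ is fully
faithful on $\cO^0$.

Use the triangulation (b). Then $V/\aW$ has one vertex, and its edges are
the images of the arcs $\{x_p(a):|a|=1,\ a\neq1\}$ for $1\le p\le n$.
Let $L,L'$ be in $\cO^0$. By Theorem~\ref{th;gluing}-(ii), $\Hom(L,L')$
consists of the morphisms $f$ of germs at $(1,\dots,1)$ whose continuation
along each arc returns to $f$. The local system $\Hom(L_p(a),L'_p(a))$ is
trivial on the set $\{0<|a|\le1,\ a\neq1\}$. A morphism $f$ gives a section
of it over the part of this set near $a=1$. That part is connected and
contains both ends of the arc. So the condition holds for every $f$.

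Each $\mu_p$ is an automorphism of an exact functor, so $\cO^0$ is closed
under subquotients. Finally, let $M$ be nonzero and let $\tH$ act on
$\widetilde M\otimes\C[\epsilon]/(\epsilon^2)$ with each $u_i$ replaced by
$u_i+\epsilon$. This is a self-extension of $\widetilde M$, on which
$\mu_n=1-2\pi\ii n\epsilon$ is not the identity.

(ii) Consider the spectral sequence of Theorem~\ref{th;gluing} for
$\widetilde M,\widetilde N$. Its terms have the stated form for $p\geq0$.
Its edge map to the column $p=0$ is
\[
\Ext^i_\tH(\widetilde M,\widetilde N)=\Ext^i_\rH(M,\widetilde N)
\to\Ext^i_\rH(M,N^\an(U)),
\]
where $U$ is a small ball about $(1,\dots,1)$. By
Proposition~\ref{pr;local}-(ii), the composite of this map with
$\Ext^i_\rH(M,N)\to\Ext^i_\rH(M,\widetilde N)$ is bijective. So the edge map
is split surjective, and all differentials leaving the column $p=0$ vanish.
Take for $X^i(M,N)$ the kernel of the edge map.
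\qed

\section{The algebra embedding in type $BC_n$}

Let $Y=\Z^n$ and
$R=\{\pm\epsilon_i\pm\epsilon_j,\ \pm\epsilon_i,\ \pm2\epsilon_i\}$. Put
\[
c=k_{\epsilon_i\pm\epsilon_j},\qquad
k_+=k_{\epsilon_i}+k_{2\epsilon_i},\qquad k_-=k_{2\epsilon_i}.
\]
The cases $k_-=0$, $k_+=k_-$ and $k_+=k_-=0$ correspond to $SO_{2n+1}$,
$Sp_{2n}$ and $O_{2n}$. The algebra $\rH$ is the rational Cherednik algebra
of type $B_n$ with parameters $(c,k_+)$. It acts faithfully on
$\C[x_1,\dots,x_n]$, and $\tH$ acts faithfully on
$\C[z_1^{\pm1},\dots,z_n^{\pm1}]$, where $z_i=e^{\epsilon_i}$.
Let $\sigma_i\in W$ be the $i$-th sign change and $e_i^\pm=(1\pm\sigma_i)/2$.
Put
\[
X_i=z_i+z_i^{-1}-2,\qquad h_i=X_i+4,\qquad \zeta_i=z_i-z_i^{-1},
\]
so that $\zeta_i^2=X_ih_i$. The monomials $\zeta_I=\prod_{i\in I}\zeta_i$,
for $I\subset\{1,\dots,n\}$, form a basis of $\C[T]$ over $\C[X]$.
Identifying $X_i$ with $x_i^2$, we obtain a $W$-equivariant
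$\C[X]$-linear bijection
\[
\theta:\C[T]\isomto\C[x],\qquad \zeta_I\mapsto x_I=\prod\nolimits_{i\in I}x_i .
\]

\begin{theorem}\label{th;BC}
Let $c,k_+,k_-$ be arbitrary.

\smallskip\noindent
${\rm(i)}$ Conjugation by $\theta$ is an algebra embedding
$\iota:\tH\to\rH$.

\smallskip\noindent
${\rm(ii)}$ For all $\rH$-modules $M,N$ and all $i\geq0$,
\[
\Ext^i_\rH(M,N)\isomto\Ext^i_\tH(\iota^*M,\iota^*N).
\]

\smallskip\noindent
${\rm(iii)}$ The functor $\iota^*$ maps $\cO(\rH)$ to $\cO(\tH)$ and is a
section of $\Res$. In particular it embeds $\cO(\rH)$ exactly and fully
faithfully, with image closed under extensions.
\end{theorem}

We prove (i) first. As in Dunkl's treatment of type $B$ \cite{Du}, we reduce
the operators to type $A$ by separating parities.

\medskip\noindent
{\it Proof of {\rm(i)}.}
For polynomials $f,g$ in one variable, consider on the product of the curves
$\zeta_i^2=f(X_i)$ the operators
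\begin{align*}
D_i={}&2\zeta_i\partial_{X_i}+\frac{g(X_i)}{\zeta_i}(1-\sigma_i)\\
&+c\sum_{j\neq i}\Bigl(\frac{\zeta_i+\zeta_j}{X_i-X_j}(1-s_{ij})
+\frac{\zeta_i-\zeta_j}{X_i-X_j}(1-\sigma_i\sigma_js_{ij})\Bigr).
\end{align*}
For $f=X$, $g=k_+$ and $\zeta_i=x_i$, this is the Dunkl operator $y_i$ of
$\rH$. For $f=X(X+4)$ and $g=k_+(X+4)+k_-X$, it equals $2u_i$ modulo $\C W$.
Indeed, in this case $\zeta_i\partial_{X_i}=z_i\partial_{z_i}$ and
\[
\frac{\zeta_i\pm\zeta_j}{X_i-X_j}
=\frac{z_iz_j^{\mp1}+1}{z_iz_j^{\mp1}-1},\qquad
\frac{g(X_i)}{\zeta_i}=k_+\frac{z_i+1}{z_i-1}+k_-\frac{z_i-1}{z_i+1}.
\]

Let $F\in\C[X]$. The $j$-th summand in $D_i$ sends $\zeta_IF$ to
\[
2\zeta_{I\setminus i}\frac{f(X_i)F-f(X_j)s_{ij}F}{X_i-X_j}
\quad\text{if }i\in I,\ j\notin I,
\]
and to $2\zeta_i\zeta_I(F-s_{ij}F)/(X_i-X_j)$ in the other three cases.
Let $\nabla_i=\partial_{X_i}+c\sum_{j\ne i}(X_i-X_j)^{-1}(1-s_{ij})$.
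It follows that $D_i(\zeta_IF)=2\zeta_{I\cup i}\nabla_iF$ for $i\notin I$,
while for $i\in I$ it equals
\[
\zeta_{I\setminus i}\Bigl(2f(X_i)\nabla_i+f'(X_i)+2g(X_i)
+2c\sum_{j\notin I}\frac{f(X_i)-f(X_j)}{X_i-X_j}s_{ij}\Bigr)F.
\]
Compare the two choices of $(f,g)$. The expression in parentheses for the
second, minus $h_i$ times that for the first, is
$(1+2k_-)X_i+2c\sum_{j\notin I}X_js_{ij}$. From now on $D_i$ denotes the
operator for the second choice. Conjugation by $\theta$ fixes $W$, and we
have shown that it acts by
\begin{equation}\label{eq;iota}
\begin{aligned}
\iota(X_i)&=x_i^2,\qquad \iota(\zeta_i)=x_i(e_i^++h_ie_i^-),\\
\iota(D_i)&=y_ie_i^++\Bigl(h_iy_i+(1+2k_-)x_i
+2c\sum_{j\neq i}s_{ij}x_ie_j^+\Bigr)e_i^-,
\end{aligned}
\end{equation}
where $h_i=x_i^2+4$. These elements lie in $\rH$.
\qed

\medskip
By \eqref{eq;iota}, $\iota$ preserves the filtrations by order. Put
\[
\widetilde A=\C[z^{\pm1},\eta]\rtimes\Z/2,\qquad A=\C[x,y]\rtimes\Z/2,
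\]
where the involution inverts $z$ and negates $\eta,x,y$. Then
$\gr\tH=\widetilde A^{\otimes n}\rtimes\fS_n$ and
$\gr\rH=A^{\otimes n}\rtimes\fS_n$. The map $\gr\iota$ is induced by the
homomorphism $\widetilde A\to A$ with
\[
X\mapsto x^2,\qquad\zeta\mapsto x(e^++he^-),\qquad
\eta\mapsto y(e^++he^-).
\]

\begin{lemma}\label{lem;rankone}
The multiplication map $A\otimes^L_{\widetilde A}A\to A$ is a
quasi-isomorphism.
\end{lemma}
\pf
The element $X$ is central in both algebras. So it is enough to argue after
inverting $h=X+4$, and after inverting $X$.

The elements $\zeta^a\eta^be^\pm$, with $a\in\{0,1\}$ and $b\geq0$, form a
basis of $\widetilde A$ over $\C[X]$. They are sent to the basis
$x^ay^be^\pm$ of $A$, up to powers of $h$. So the two algebras coincide once
$h$ is inverted.

Now invert $X$, keeping the notation. Then $Ae^-\cong Ae^+$, so it suffices
to treat $A\otimes^L_{\widetilde A}Ae^+\to Ae^+$. The element $y/x$ is
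central in $A$. Let $Z$ be a new central variable, and consider
\[
0\to\widetilde Ae^-[Z]\to\widetilde Ae^+[Z]\to Ae^+\to0.
\]
The first map is right multiplication by $\eta-\zeta Z$, and the second
sends $Z$ to $y/x$. The first map is injective. Its cokernel is free over
$\C[X^{\pm1},Z]$ on $e^+$ and $\zeta e^+$, and these go to the basis
$e^+,xe^+$ of $Ae^+$ over $\C[X^{\pm1},y/x]$. So the sequence is a
projective resolution. Tensoring it with $A$ gives the map
$Ae^-[Z]\to Ae^+[Z]$ of right multiplication by $x(y/x-Z)$. Since $x$ is
invertible, this map is injective with cokernel $Ae^+$.
\qed

\medskip\noindent
{\it Proof of Theorem~\ref{th;BC}-{\rm(ii), (iii)}.}
Lemma~\ref{lem;rankone} and the K\"unneth formula give
$\gr\rH\otimes^L_{\gr\tH}\gr\rH\isomto\gr\rH$. Choose a filtered free
resolution $P_\bullet$ of the left $\tH$-module $\rH$ such that
$\gr P_\bullet$ is a free resolution of $\gr\rH$. The augmented complex
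$\rH\otimes_\tH P_\bullet\to\rH$ has exact associated graded. Its filtration
is exhaustive and bounded below, so it is exact. Thus
$\rH\otimes^L_\tH\rH\isomto\rH$. Resolving $M$ by free $\rH$-modules, we get
$\rH\otimes^L_\tH M\isomto M$. Adjunction now gives (ii).

Let $M$ be in $\cO(\rH)$. It is finite over $\C[x]$, hence over $\C[X]$.
The generalized eigenspaces of $E$ give it a $\Z$-grading which is bounded
below and has finite-dimensional components. Regrade $M$ by adding $|I|$ to
the degree of a vector on which $\sigma_i=-1$ exactly for $i\in I$.
By \eqref{eq;iota}, neither $W$ nor $\iota(D_i)$ raises the new degree.
So the $u_i$ are locally finite, and $\iota^*M$ is in $\cO(\tH)$.

Near $1\in T$, the formula $x_i=\zeta_ih_i^{-1/2}$ defines a $W$-equivariant
change of coordinates. The map $\theta$ is this change of coordinates
followed by the invertible element $\prod_i(e_i^++h_i^{-1/2}e_i^-)$ of
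$\sH$. So the germ of $\iota^*M$ at $1$ is naturally isomorphic to the germ
of $M$ at $0$. By Proposition~\ref{pr;local}, $\iota^*$ is a section.
The last assertion of (iii) is (ii) for $i=0,1$.
\qed

\section{Sections of the restriction functor}

In this section $R$ is irreducible and $Y$ is the coroot lattice.
The Hecke parameters are $q_\alpha=\exp(2\pi\ii k_\alpha)$.

\begin{theorem}\label{th;section}
${\rm(i)}$ If $R$ is of type $A$, $B$, $C$, $D$ or $BC$, then $\Res$ has a
section for every $k$.

\smallskip\noindent
${\rm(ii)}$ Let $R$ be of type $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$.
If $\Res$ is essentially surjective, then every $q_\alpha$ is a root of
unity of order at most $5$.
\end{theorem}
\pf
(i) We pull modules back along a holomorphic map, following the idea of
Bellamy and Martino \cite{BM}. Define $\phi:\h\to\h$ and a homomorphism
$\varrho:\aW\to W$, which is the identity on $W$, as follows.
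In type $A_{n-1}$, let $\phi(t)$ be the projection of
$(\exp(2\pi\ii t_j))_j$ to the hyperplane $\h\subset\C^n$, and let
$\varrho(Y)=1$. In the other types $Y\subset\Z^n$, and we put
\[
\phi(t)=(\sin\pi t_j)_j,\qquad
\varrho(\lambda)=\mathrm{diag}((-1)^{\lambda_j})\quad(\lambda\in Y).
\]
In type $D$ the sum of the $\lambda_j$ is even, so $\varrho(\lambda)\in W$.

The map $\phi$ is $\varrho$-equivariant and biholomorphic near $0$. It has
discrete fibres, so it is flat. For a reflection $s\in W$, the divisor of
$\alpha_s\circ\phi$ is the sum of the walls $A$ with $\varrho(s_A)=s$, and
$k_A=k_s$ for these walls. This is clear in type $A$ and for
$\alpha_s=x_i$. For the other reflections it follows from
\[
\sin\pi t_i\mp\sin\pi t_j
=2\sin\tfrac{\pi(t_i\mp t_j)}2\cos\tfrac{\pi(t_i\pm t_j)}2 .
\]
The remaining walls are $t_i\in\frac12+\Z$, and they have $\varrho(s_A)=1$.

Consider the torsion-free sheaf $\mathcal B=\sO_\h\otimes_{\C[\h]}\rH$, the
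tensor product being taken through $\phi$. The group $\aW$ acts on it
diagonally. Away from the walls, $\mathcal B$ has the pull-back connection.
At a point $t$, let $a_A$ be equations of the walls through $t$. The local
Dunkl operator in the direction $\xi$ sends $1\otimes1$ to
\[
\sum_i\partial_\xi\phi_i\otimes y_i
-\sum_sk_s\frac{\partial_\xi(\alpha_s\circ\phi)}{\alpha_s\circ\phi}
\otimes(1-s)
+\sum_{A\ni t}k_A\frac{\partial_\xi a_A}{a_A}\otimes(1-\varrho(s_A)).
\]
By the previous paragraph, the poles at $t$ cancel. The Dunkl operators
commute with the right action of $\rH$, and their commutators with functions
have holomorphic coefficients. Hence they preserve $\mathcal B$.

Therefore $\mathcal B\otimes_\rH M=\phi^*M^\an$ descends to an object of
$\cC(T,W)$ for every $M$ in $\cO(\rH)$. By Theorem~\ref{th;RH} this defines
a functor $S:\cO(\rH)\to\cO(\tH)$. It is exact since $\phi$ is flat. It is a
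section by Proposition~\ref{pr;local}, since $\phi$ is biholomorphic
near $0$.

(ii) Let $r$ be the rank, and let $0,1,\dots,r$ be the nodes of the affine
diagram. The node $0$ is joined by a simple edge to a single node, which we
label $1$. For $M$ in $\cO(\tH)$, monodromy about the walls of the alcove
gives operators $T_0,\dots,T_r$ on the fibre of $M^\an$ at an interior
point. For each proper subset $J$, the $T_j$ with $j\in J$ define the image
of $M_J$ under the Knizhnik--Zamolodchikov functor. So the $T_j$ satisfy the
relations of the affine Hecke algebra \cite[Theorem 5.13]{GGOR}.
The Knizhnik--Zamolodchikov functor of $\rH$ is essentially surjective onto
the finite-dimensional modules of the Hecke algebra of $W$
\cite[Theorem 5.14]{GGOR}. Thus, under our hypothesis, each such module
extends to the affine Hecke algebra.

Rescale $T_i$ so that $(T_i-v_i)(T_i+v_i^{-1})=0$ with $v_i^2=q_i$. Put
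$C_i=v_i-T_i$ and $d_i=v_i+v_i^{-1}$. In types $F_4$ and $G_2$ write $v,d$
for the values on long roots and $w,d'$ for those on short roots, and put
$\beta=v/w+w/v$. We use the reflection representations (cf.\
\cite[Section 8.1]{GP}). They have a basis $a_1,\dots,a_r$ with
$C_ia_j=g_{ij}a_i$, where $g_{ii}=d_i$, and $g_{ij}=g_{ji}=0$ for distinct
nodes which are not joined. For joined nodes, $g_{ij}g_{ji}$ is $1$, $\beta$
or $\beta\pm1$, according as the braid relation has length $3$, $4$ or $6$.
We choose $g_{ij}=1$ for joined nodes with $i<j$. Then each $C_i$ has rank
one, and $C_i,C_j$ do not commute when $i,j$ are joined.

Extend such a representation. The operator $C_0$ is conjugate to $C_1$, so
it has rank one and trace $d_1$. It commutes with $C_j$ for $j\geq2$, so
$C_0\neq C_1$. The braid relation $C_0C_1C_0-C_0=C_1C_0C_1-C_1$ reads
$(\tr(C_0C_1)-1)(C_0-C_1)=0$. Hence $\tr(C_0C_1)=1$.

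Suppose that $R$ is not of type $G_2$. Write $C_i=a_i\otimes g_i$ for
$0\le i\le r$, with linear forms $g_i$. Each node $j\geq2$ is joined to
another such node, so $C_0$ is not proportional to $C_j$. As they commute,
$g_0(a_j)=g_j(a_0)=0$. Thus the matrix $(g_i(a_j))_{0\le i,j\le r}$ is
supported on the affine diagram. This is a tree, so the determinant depends
only on the diagonal entries and the products $g_i(a_j)g_j(a_i)$. It
vanishes, since the $r+1$ vectors $a_j$ are dependent.

Put $[m]=(v^m-v^{-m})/(v-v^{-1})$, where $v=v_1$. In type $E_r$ the
determinant is
\[
(v-v^{-1})^2\,[2]\,[3]\,[r-3],
\]
so $v^2$ has order at most $5$. In type $F_4$ it is
\[
(d^3-2d)(d'^2-1)-\beta(d^2-1)d'=(v^2w-v^{-2}w^{-1})(vw-v^{-1}w^{-1}).
\]
Changing the signs of the generators attached to the short roots replaces
$w$ by $w^{-1}$, so the resulting expression vanishes too. Hence $w^2$ lies
in both $\{v^{-2},v^{-4}\}$ and $\{v^2,v^4\}$. So $v^2$ and $w^2$ have order
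at most $4$.

In type $G_2$, the $2\times2$ matrix $C_0$ commutes with the nonscalar
matrix $C_2$. So its traceless part is $\lambda$ times that of $C_2$, for
some $\lambda$. Taking traces of products of traceless parts, we get
$d^2=\lambda^2d'^2$ and $2-d^2=\lambda(2\beta\pm2-dd')$. Put
$\gamma=2\beta-dd'=-(v-v^{-1})(w-w^{-1})$. Eliminating $\lambda$ gives
\[
d'^2(2-d^2)^2=d^2(\gamma\pm2)^2,
\]
and this must hold for both signs. Hence $d\gamma=0$. If $d=0$, then $d'=0$
and $v^2=w^2=-1$. If $v^2=1$, then $d'^2=4$ and $w^2=1$. If $w^2=1$, then
$d^2\in\{1,4\}$ and $v^6=1$.
\qed

\begin{remark}
The sections in Theorem~\ref{th;section}-(i) are faithful, but unlike those
of Theorems~\ref{th;GL} and~\ref{th;BC} they need not be full. Let $M$ be
finite-dimensional and simple. Then $S(M)$ is supported on
$\phi^{-1}(0)/Y$, which consists of $n$ fixed points of $W$ in type
$A_{n-1}$, and of two in types $B$ and $D$. So $S(M)$ is decomposable in
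these types. For this reason the two embedding theorems are stated for the
standard tori of $GL_n$, $Sp_{2n}$ and $O_N$.
\end{remark}

\end{document}
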